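# Which shuffle lattices are core label orders?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mühle proved that the core label order of the Hochschild lattice Hoch(m+1) is Greene's shuffle lattice Shuf(m,1), and asked whether the other shuffle lattices are core label orders. We determine all finite join-semidistributive lattices whose core label order is a shuffle lattice. For m ≥ 2, exactly two lattices realize Shuf(m,1). No lattice realizes Shuf(m,n) when n ≥ 2 and mn ≥ 3. In contrast, every shuffle lattice is a principal order ideal in the core label order of an extremal, congruence-uniform lattice. We also give the corresponding classification for the kappa order.

## 1. Introduction

All lattices are finite. We write J for the set of join-irreducible elements of a lattice L, and $g_*$ for the element covered by g ∈ J.

The lattice L is *join-semidistributive* if x∨y = x∨z implies x∨y = x∨(y∧z). It is *semidistributive* if the dual law holds too. In a join-semidistributive lattice, each cover u ⋖ v has a label min{z : u∨z = v} ∈ J. Let $x_\downarrow$ be the meet of x and its lower covers, and let Ψ(x) be the set of labels in $[x_\downarrow,x]$. The *core label order* CLO(L) is the family of the sets Ψ(x), ordered by inclusion [M1, M3].

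The *shuffle lattice* Shuf(m,n) consists of all shuffles of a subword of $x_1\cdots x_m$ with a subword of $y_1\cdots y_n$. One moves up by deleting a letter $x_i$ or inserting a letter $y_j$ [G].

### Previous results

Mühle [M2, Theorem 1.3] proved that CLO(Hoch(m+1)) ≅ Shuf(m,1). He asked whether semidistributive lattices also realize Shuf(m,n) for n ≥ 2 [M2, §7.1].

McConville and Mühle [MM1] introduced the bubble lattices to address this question. They found that bubble lattices do not have the required core label order in general. From computations, they suggested that the desired lattices may not exist. The enumerative results of [M2] were extended to all m, n in [MM2] and [Ma]. To my knowledge, the realization question has remained open.

### New results

A *graph* is a finite set with a reflexive relation →. Loops are ignored when we speak of cycles, sources, sinks and independent sets. For a vertex set X, let N⁺(X) be the set of out-neighbours of its members and N⁻(X) the set of in-neighbours. Both sets contain X. Let L(G) be the lattice of all sets N⁺(X), ordered by inclusion.

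For 0 ≤ k ≤ m, let G(m,k) have vertices $a_1,\dots,a_m,b_0,\dots,b_m$ and arrows

$$b_q\to b_p\quad(q>p),\qquad a_i\to b_i\quad(i>k),\qquad b_{i-1}\to a_i\quad(i\le k).$$

Put H(m,k) = L(G(m,k)). By [M2, Theorem 1.1], H(m,0) ≅ Hoch(m+1). The lattice H(2,1) is the example in the introduction of [E]. We will see that all H(m,k) are extremal and semidistributive, and that they are pairwise non-isomorphic for m ≥ 2.

**Theorem A.** *Let L be join-semidistributive. Then CLO(L) ≅ Shuf(m,n) if and only if one of the following holds:*

1. *mn = 0, and L is Boolean of rank m+n;*
2. *m ≥ 1, n = 1, and L is isomorphic to Hoch(m+1) or H(m,1);*
3. *(m,n) = (1,2), and L is isomorphic to Hoch(3) or H(2,1).*

This extends Mühle's theorem to a complete classification. Apart from the coincidence Shuf(1,2) ≅ Shuf(2,1) and the Boolean cases, it answers his question negatively, even when only one semidistributive law is assumed.

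A weaker form of realization is always possible.

**Theorem B.** *For all m,n ≥ 1 there is an extremal, congruence-uniform lattice with m+2n(m+1) join-irreducibles whose core label order has a principal order ideal isomorphic to Shuf(m,n).*

A semidistributive lattice also carries Enomoto's *kappa order*, recalled in Section 5. It agrees with the core label order for lattices of torsion classes, but not in general [E].

**Theorem C.** *The kappa order of a semidistributive lattice L is isomorphic to Shuf(m,n) if and only if one of the following holds:*

1. *mn = 0, and L is Boolean of rank m+n;*
2. *m ≥ 1, n = 1, and L ≅ H(m,k) for some 0 ≤ k ≤ m;*
3. *(m,n) = (1,2), and L ≅ H(2,k) for some 0 ≤ k ≤ 2;*
4. *(m,n) = (1,3), and L is isomorphic to the 28-element lattice $L(G_{\rm ex})$ of Section 7.*

## 2. Shuffle lattices as lattices of flats

Consider the set of *points*

$$P=\{a_i:1\le i\le m\}\cup\{b_{j,k}:1\le j\le n,\ 0\le k\le m\}.$$

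The points $b_{j,0},\dots,b_{j,m}$ form *row j*. A set A ⊆ [m] partitions {0,…,m} into intervals, called *blocks*, by joining i−1 to i for each i ∈ A.

A shuffle word is the same as a pair (A,f). Here A indexes the deleted letters $x_i$, and f is a weakly increasing partial map from [n] to the blocks of A. The blocks are the gaps around the surviving x's, and f(j) is the gap containing $y_j$. Define the *flat*

$$F(A,f)=\{a_i:i\in A\}\cup\{b_{j,k}:j\in\operatorname{dom}f,\ k\in f(j)\}.$$

Greene's order has w ≤ w′ exactly when every x of w′ occurs in w, every y of w occurs in w′, and the common letters occur in the same order. This is inclusion of flats. The lattice is graded, with rank |A|+|dom f|.

Flats are closed under intersection. We write cl X for the smallest flat containing X. The *reflection*

$$a_i\mapsto a_{m+1-i},\qquad b_{j,k}\mapsto b_{n+1-j,\,m-k}$$

permutes the flats.

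The flats of rank one are the singletons. The flats of rank two are:

- the *triangles* $\Delta(j,i)=\{b_{j,i-1},a_i,b_{j,i}\}$;
- the *free pairs* $\{a_i,a_{i'}\}$, $\{a_i,b_{j,k}\}$ with k ∉ {i−1,i}, and $\{b_{j,k},b_{j',k'}\}$ with j < j′ and k ≤ k′.

A pair contained in no flat of rank two is *skew*. The skew pairs are $\{b_{j,k},b_{j,k'}\}$ with |k−k′| ≥ 2, and $\{b_{j,k},b_{j',k'}\}$ with j < j′ and k > k′.

A *bowtie* is the union of two triangles {c,u,u′} and {c,v,v′} with one common point. There are two kinds.

| bowtie | centre c | sides u, v | tips u′, v′ |
|---|---|---|---|
| Δ(j,i) ∪ Δ(j,i+1) | $b_{j,i}$ | $a_i,\ a_{i+1}$ | $b_{j,i-1},\ b_{j,i+1}$ |
| Δ(j,i) ∪ Δ(j′,i), j < j′ | $a_i$ | $b_{j,i-1},\ b_{j',i}$ | $b_{j,i},\ b_{j',i-1}$ |

Both kinds are flats of rank three. In both, {u′,v′} is skew, while {u,v}, {u,v′} and {u′,v} are free. So the flats inside any bowtie form a copy of Shuf(2,1). In particular, Shuf(1,2) ≅ Shuf(2,1).

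## 3. Realizations

Let L be join-semidistributive, and let D(x) be the set of labels of the covers u ⋖ x. This is the *canonical join representation* of x [B, Lemma 19]. That is, it is an irredundant join representation of x, and whenever x = ⋁X, each element of D(x) lies below an element of X.

Call the sets D(x) *canonical*. Subsets of canonical sets are canonical [R, Proposition 2.2]. We write min X for the set of minimal elements of X ⊆ L.

**Lemma 1.**

(a) *$\Psi(x)=\{g\in J: g\le x,\ g\not\le g_*\vee x_\downarrow\}$.*

(b) *An element z ≤ x satisfies $z\le x_\downarrow$ if and only if it lies above no element of D(x). Hence min Ψ(x) = D(x).*

(c) *If g,h ∈ J are distinct and {g,h} is not canonical, then $g\le g_*\vee h$ or $h\le h_*\vee g$.*

*Proof.* (a) If u ⋖ v has label g, then g ≰ u, and $g_*\le u$ by minimality of g. This gives one inclusion. Conversely, given g in the right-hand side, choose u with $g_*\vee x_\downarrow\le u\lessdot g\vee x_\downarrow$. This cover has label g.

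(b) Let u ⋖ x have label e. For z ≤ x, the conditions z ≰ u, u∨z = x and z ≥ e are equivalent. This proves the first claim. By (a), no element of Ψ(x) lies below $x_\downarrow$. So each lies above an element of the antichain D(x) ⊆ Ψ(x).

(c) By irredundancy, D(g∨h) omits one of g and h, say g. Each of its elements then lies below $g_*$ or below h. ∎

Suppose that sets Φ(x) with D(x) ⊆ Φ(x) ⊆ Ψ(x) form a poset isomorphic to Shuf(m,n) under inclusion. The main case is Φ = Ψ. Since $\Phi(\hat0)=\emptyset$ and Φ(g) = {g} for g ∈ J, the isomorphism identifies J with P so that the sets Φ(x) are exactly the flats. The symbols ≤ and ∨ will always refer to L.

**Lemma 2.** *In this situation the following hold.*

(a) *The map F ↦ ⋁F is a bijection from the flats to L, and D(⋁F) = min F.*

(b) *If D is canonical, then cl D = Φ(⋁D).*

(c) *The rank of a flat F is |min F|.*

(d) *Free pairs are canonical, hence antichains. Skew pairs are not canonical.*

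(e) *Each triangle has exactly one non-minimal point, its* middle. *The middle lies below the join of the other two points, and above exactly one of them.*

*Proof.* Part (a) follows from Lemma 1(b). For (b), we have D ⊆ cl D ⊆ Φ(⋁D), so these two flats have the same join.

For (c), let D be canonical and e ∈ D. Let F be a flat with cl(D∖{e}) ⊆ F ⊆ cl D. If some point of F lies above e, then ⋁F = ⋁D, so F = cl D. Otherwise min F = D∖{e}, so F = cl(D∖{e}). These two flats are distinct, so cl D covers cl(D∖{e}). Induction on |D| proves (c).

Parts (d) and (e) follow from (a)–(c). In (e), if the middle v were above both other points, the triangle and the flat {v} would have the same join. ∎

## 4. Necessity in Theorem A

In this section Φ = Ψ.

If mn = 0, all subsets of P are flats. The bijection of Lemma 2(a) then preserves joins, so L is Boolean. If m = n = 1, Lemma 2 shows that L is the pentagon, which is H(1,0) ≅ H(1,1). From now on m,n ≥ 1.

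Let S = min P be the set of atoms of L. By Lemma 2, S is canonical, cl S = P and |S| = m+n. Call a flat *parabolic* if it equals cl E for some E ⊆ S.

**Lemma 3.**

(a) *For E ⊆ S we have cl E = {g ∈ J : g ≤ ⋁E}. In particular, parabolic flats are down-sets of J. The core label sets of the lattice $[\hat0,\bigvee E]$ are the flats contained in cl E.*

(b) *If s ∈ S, the pair {s,g} is skew, and s ≰ g, then $g\le s\vee g_*$.*

*Proof.* (a) Put x = ⋁E, so D(x) = E. Since S is irredundant, the atoms below x are those in E. By Lemma 1(b), none of them lies below $x_\downarrow$. Thus $x_\downarrow=\hat0$, and Lemma 1(a) gives the formula. Passing to a lower interval changes neither labels nor the elements $y_\downarrow$, which gives the last claim.

(b) Apply Lemmas 2(d) and 1(c), with $s_*=\hat0$. ∎

We next describe S. The complement of a row is a flat, and S contains no skew pair. So each row meets S in one point or in two consecutive points. Say that row j is *doubled at i* if $b_{j,i-1},b_{j,i}\in S$.

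In that case $a_i\notin S$ by Lemma 2(e). No other row is doubled at i, since S would then contain a skew pair. Counting with |S| = m+n now gives

$$a_i\in S\iff\text{no row is doubled at }i.$$

### One row

**Proposition 4.** *Let n = 1 and m ≥ 2, and write $b_i=b_{1,i}$. After reflecting if necessary, there is k ∈ {0,1} such that the order on J is generated by*

$$b_k<b_{k+1}<\dots<b_m,\qquad\text{and}\qquad a_1<b_0\ \text{ if }k=1.$$

*The lattice L is determined up to isomorphism by m and k.*

*Proof.* **Step 1: the row is not doubled.** Suppose it is doubled at i. By reflection we may assume i < m. The triangle Δ(1,i+1) is parabolic, so $(b_{i+1})_*=t$ for some $t\in\{b_i,a_{i+1}\}$.

Lemma 3(b) gives $b_{i+1}\le b_{i-1}\vee t$. Lemma 3(a) then gives $b_{i+1}\in\operatorname{cl}\{b_{i-1},t\}$. But this flat is Δ(1,i) or the free pair $\{b_{i-1},a_{i+1}\}$, a contradiction.

Thus $S=\{a_1,\dots,a_m,b_k\}$ for some k.

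**Step 2: the points on one side of $b_k$.** For k ≤ p ≤ q, consider the flat

$$W_{p,q}=\{b_p,\dots,b_q,a_{p+1},\dots,a_q\}.$$

Let q > k. The flat $W_{k,q}$ is parabolic, and free pairs are antichains. So every point strictly below $b_q$ is among $a_q,b_k,\dots,b_{q-1}$.

The down-set $W_{k,q-1}$ contains $b_{q-1}$ but neither $a_q$ nor $b_q$, and $a_q$ is an atom. Hence $b_q$ is the middle of Δ(1,q), and

$$b_q\le b_{q-1}\vee a_q. \tag{1}$$

Suppose $b_q>a_q$. If also $b_q>b_p$ for some k ≤ p < q, then by (1) the distinct flats $\{a_{p+1},\dots,a_{q-1},b_q\}$ and $W_{p,q}$ have the same join. Therefore $(b_q)_*=a_q$.

If q ≥ k+2, Lemma 3(b) now gives $b_q\le b_k\vee a_q$. This contradicts Lemma 3(a), since $\{b_k,a_q\}$ is free. Consequently $b_q>b_{q-1}$ whenever q ≥ k+2.

If m ≥ k+2, then $b_{k+1}>a_{k+1}$ is impossible as well, because it would make the free pair $\{a_{k+1},b_{k+2}\}$ comparable. So one of the following holds:

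- **(R1)** for each q > k, the points strictly below $b_q$ are exactly $b_k,\dots,b_{q-1}$;
- **(R2)** k = m−1 and $(b_m)_*=a_m$.

By reflection, one of the following also holds:

- **(L1)** for each q < k, the points strictly below $b_q$ are exactly $b_{q+1},\dots,b_k$;
- **(L2)** k = 1 and $(b_0)_*=a_1$.

**Step 3: the two sides together.** If k ∈ {0,m}, the order is as claimed. Otherwise, apply Lemma 1(c) to the skew pair $\{b_{k-1},b_{k+1}\}$. After reflecting if necessary,

$$b_{k-1}\le (b_{k-1})_*\vee b_{k+1}.$$

Under (L1), this and (1) give $b_{k-1}\le b_k\vee a_{k+1}$, contrary to Lemma 3(a). So (L2) holds, and $b_0\le x:=a_1\vee b_2$.

Suppose (R2) holds too, so m = 2. We have $\Psi(x)=\{a_1,b_2\}$. Since x lies above $a_1$ and $a_2$ and is not the top element, $b_1\not\le x$. Lemma 1(b) gives $x_\downarrow=a_2$. But $b_0\not\le a_1\vee a_2$ by Lemma 3(a). So $b_0\in\Psi(x)$ by Lemma 1(a), a contradiction.

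Hence (R1) holds, and the order is as claimed.

**Step 4: uniqueness.** Let $C_k$ be the lattice of subsets of P closed under the rules

$$b_i\Rightarrow b_{i-1},\qquad\{a_i,b_{i-1}\}\Rightarrow b_i\qquad(i>k),$$

together with $b_0\Rightarrow a_1$ and $\{a_1,b_1\}\Rightarrow b_0$ if k = 1. By Lemma 2(e), applying a rule does not change the join of a set in L. So $\bigvee:C_k\to L$ is surjective and preserves joins.

We claim that each $X\in C_k$ is generated, under these rules, by a flat. If X contains no $b_i$, it is itself a flat. Otherwise, let p be largest with $b_p\in X$, and let $A=\{i:a_i\in X\}$.

- If p ≥ k, then X is generated by the flat given by A and the block containing p.
- If p = 0 and k = 1, then X is generated by the flat $X\setminus\{a_1\}$.

Thus $|C_k|\le|L|$ by Lemma 2(a), and $L\cong C_k$. ∎

Lemma 3(a) lets us apply the case m = 2 to any parabolic bowtie.

**Corollary 5.** *Both sides of a parabolic bowtie lie in S. If its centre c is not in S, then its tips can be named so that u′ ∈ S, u′ < c < v′ and $v'_*=c$.*

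### Several rows

**Proposition 6.** *The case m = 1, n ≥ 3 is impossible.*

*Proof.* Write $a=a_1$, $p_j=b_{j,0}$ and $q_j=b_{j,1}$. Let $B_{jj'}$ be the bowtie on rows j < j′. Its sides are $p_j,q_{j'}$, and its tips are $q_j,p_{j'}$.

If no row is doubled, then $B_{12}$ and $B_{23}$ are parabolic. Corollary 5 gives $q_2,p_2\in S$, a contradiction.

So some row j is doubled, and a ∉ S. Every bowtie involving row j is parabolic. By Corollary 5, its tip in row j lies below a. By Lemma 2(e), a is not above both $p_j$ and $q_j$. Hence j ∈ {1,n}, and we may assume j = 1.

Corollary 5 gives $q_2\in S$ and $(p_3)_*=a$. Also $q_2\not\le p_3$, since $B_{13}$ is a down-set. Lemma 3(b) yields $p_3\le q_2\vee a$. Then $p_3\in B_{12}$ by Lemma 3(a), which is false. ∎

**Proposition 7.** *The case m,n ≥ 2 is impossible.*

*Proof.* **Step 1: no row is doubled.** Suppose row j is doubled at i. By reflection we may assume i < m. The bowtie Δ(j,i) ∪ Δ(j,i+1) has a side $a_i\notin S$, so it is not parabolic. Hence $a_{i+1}\notin S$, and another row j′ is doubled at i+1. Since S contains no skew pair, j < j′.

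The bowties Δ(j,i) ∪ Δ(j′,i) and Δ(j,i+1) ∪ Δ(j′,i+1) are parabolic. They have tips $b_{j,i}\in S$ and $b_{j',i}\in S$, respectively. Corollary 5 gives $b_{j,i}<a_i$ and $a_{i+1}<b_{j,i+1}$. By Lemma 2(e),

$$a_{i+1}<b_{j,i+1}\le b_{j,i}\vee a_{i+1}\le a_i\vee a_{i+1}.$$

So the free pairs $\{a_i,a_{i+1}\}$ and $\{a_i,b_{j,i+1}\}$ have the same join, a contradiction.

Now all $a_i$ lie in S. Any union of rows, together with all the $a_i$, is therefore parabolic. By Lemma 3(a), we may assume n = 2, and Proposition 4 applies to each row.

Write $b_i=b_{1,i}$ and $d_i=b_{2,i}$, and let $b_k,d_l\in S$. Then k ≤ l. No point of one row is comparable with a point of the other.

**Step 2: k = 0 and l = m.** Suppose k ≥ 1. If l = k, the bowtie Δ(1,k) ∪ Δ(2,k) is parabolic and has a side $b_{k-1}\notin S$, contrary to Corollary 5.

So l > k ≥ 1, and Proposition 4 gives $(d_{k-1})_*=d_k$. By Lemmas 2(e) and 3(b),

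$$d_{k-1}\le a_k\vee d_k\qquad\text{and}\qquad d_{k-1}\le b_k\vee d_k.$$

The point $b_{k-1}$ is the middle of Δ(1,k), so it lies above $a_k$ or $b_k$. Hence $d_{k-1}\le b_{k-1}\vee d_k$. The free pairs $\{b_{k-1},d_{k-1}\}$ and $\{b_{k-1},d_k\}$ then have the same join, a contradiction.

Thus k = 0, and by reflection l = m.

**Step 3: the remaining case.** By Proposition 4, the order on J consists of the two chains

$$b_0<\dots<b_m,\qquad d_m<\dots<d_0.$$

Lemma 1(c), applied to the skew pair $\{b_1,d_0\}$, gives $d_0\le b_1\vee d_1$ or $b_1\le b_0\vee d_0$. Reflection turns the second inequality into $d_{m-1}\le b_m\vee d_m$. So we may assume that, for some i,

$$d_{i-1}\le x:=b_i\vee d_i.$$

The pair $\{b_i,d_i\}$ is free, so $\Psi(x)=\{b_i,d_i\}$.

For every r, all points of $\operatorname{cl}\{a_r,b_i,d_i\}$ lie below $x\vee a_r$. Indeed, this flat has additional points in only two cases:

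- for r = i, they are $b_{i-1}<b_i$ and $d_{i-1}\le x$;
- for r = i+1, they are $d_{i+1}<d_i$ and $b_{i+1}\le b_i\vee a_{i+1}$.

Since distinct flats have distinct joins, no $a_r$ lies below x.

By Lemma 1(b), every point below $x_\downarrow$ is therefore some $b_p$ with p < i or some $d_q$ with q > i. Hence

$$(d_{i-1})_*\vee x_\downarrow\le b_{i-1}\vee d_i.$$

The right-hand side is not above $d_{i-1}$, because the free pairs $\{b_{i-1},d_i\}$ and $\{b_{i-1},d_{i-1}\}$ have different joins. Lemma 1(a) gives $d_{i-1}\in\Psi(x)$, a contradiction. ∎

## 5. Galois graphs and existence

Let L be semidistributive. For g ∈ J, let κ(g) be the largest element that is above $g_*$ and not above g. The map κ is a bijection onto the meet-irreducibles. The *Galois graph* of L has vertex set J, with g → h if and only if g ≰ κ(h).

Call a graph *factorizable* if, for every arrow g → h, there is a vertex z with

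$$N^+(z)\subseteq N^+(g)\qquad\text{and}\qquad N^-(z)\subseteq N^-(h).$$

Arrows leaving a source or entering a sink always satisfy this condition.

We use the following results of Reading, Speyer and Thomas [RST, Theorem 1.2 and §5].

- The Galois graph G of a semidistributive lattice L is factorizable, and L ≅ L(G).
- The canonical sets of L are the independent sets of G.
- If G is acyclic and factorizable, then L(G) is semidistributive with Galois graph G.

In the last case L(G) is also *extremal*, meaning that its length equals its numbers of join- and meet-irreducibles [Mk, Theorem 11].

For an independent set D, put

$$T^\pm(D)=\{g:N^\pm(g)\subseteq N^\pm(D)\},\qquad K(D)=T^+(D)\cap T^-(D).$$

Then g ∈ T⁺(D) means g ≤ ⋁D, and g ∈ T⁻(D) means κ(g) ≥ ⋀κ(D).

The *kappa order* [E] has $x\le_\kappa y$ if x ≤ y and ⋀κ(D(x)) ≥ ⋀κ(D(y)). This condition is equivalent to K(D(x)) ⊆ K(D(y)).

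Let x = ⋁D, and write Ψ(D) for Ψ(x). The lower cover of x with label e is above $e_*$ and not above e, so it equals x∧κ(e). Hence the join-irreducibles below $x_\downarrow$ form the set T⁺(D)∖N⁻(D). The condition $g\not\le g_*\vee x_\downarrow$ means $x_\downarrow\le\kappa(g)$. So Lemma 1(a) becomes

$$\Psi(D)=\{g\in T^+(D): N^-(g)\cap T^+(D)\subseteq N^-(D)\}. \tag{2}$$

In particular,

$$D\subseteq K(D)\subseteq\Psi(D)\subseteq N^+(D)\cap N^-(D). \tag{3}$$

So a source or sink lies in Ψ(D) only if it lies in D.

**Proposition 8.** *The lattice H(m,k) is extremal and semidistributive. Its sets K(D) are the flats of Shuf(m,1). If k ≤ 1, then Ψ(D) = K(D) for every independent set D.*

*Proof.* The graph G(m,k) is acyclic, and each $a_i$ is a source or a sink. For an arrow $b_q\to b_p$, take $z=b_r$, where r is the element of [p,q] nearest to k. This shows that the graph is factorizable.

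An independent set D consists of a set $\{a_i:i\in A\}$ and possibly one vertex $b_p$, where p is the element of its block nearest to k. So D ↦ F = cl D is a bijection onto the flats.

Let b be the one of $b_{i-1},b_i$ whose index is farther from k, and let b′ be the other. Then $N^\pm(b)\subseteq N^\pm(\{a_i,b'\})$. Moving outward from p through its block gives F ⊆ K(D).

For the reverse inclusion, (3) shows that $a_i\in\Psi(D)$ implies $a_i\in D$. Each $b_q$ is adjacent to at most one $a_i$, by a single arrow. So Ψ(D) = D if D contains no $b_p$.

Otherwise, let [l,r] be the block of p.

- If q > r, then $b_{r+1}\in N^+(b_q)\setminus N^+(D)$, so $b_q\notin\Psi(D)$.
- If q < l, then $b_{l-1}\in N^-(b_q)\setminus N^-(D)$, so $b_q\notin K(D)$.

Thus K(D) = F.

Finally, let k ≤ 1, and suppose $b_q\in\Psi(D)$ with q < l. By (3), $b_q\to a_{q+1}\in D$. This forces k = 1, q = 0 and l ≥ 2. But then $b_1\in T^+(D)\setminus N^-(D)$ and $b_1\to b_0$, contrary to (2). ∎

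For m ≥ 2, the graph G(m,k) has exactly k sinks with a single neighbour. So the lattices H(m,k) are pairwise non-isomorphic.

**Proof of Theorem A.** Boolean lattices are their own core label orders, and Proposition 8 gives the other realizations.

For necessity, the cases mn = 0 and m = n = 1 were treated at the start of Section 4. For n = 1 and m ≥ 2, Proposition 4 allows at most two isomorphism classes. These must be H(m,0) and H(m,1). The case (1,2) follows from Shuf(1,2) ≅ Shuf(2,1). Propositions 6 and 7 exclude all remaining cases. ∎

## 6. Proof of Theorem B

Let G have vertex set $P\cup\{z_{j,l}:1\le j\le n,\ 0\le l\le m\}$ and the following arrows:

- $b_{j,k}\to b_{j',k'}$ for j ≤ j′ and k > k′;
- $b_{j,k}\to z_{j,l}$ for k ≤ l;
- $b_{j,k}\to a_{k+1}$, $\;a_{k+1}\to z_{j',k}$ and $b_{j,k}\to z_{j',k}$, for k < m and all j, j′.

This graph is acyclic. It is factorizable for three reasons. The z-vertices are sinks. An arrow b → b′ between b-vertices has N⁻(b) ⊆ N⁻(b′). Finally, $N^+(a_{k+1})\subseteq N^+(b_{j,k})$.

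So L = L(G) is extremal and semidistributive, with m+2n(m+1) join-irreducibles.

**Congruence uniformity.** For distinct g,h ∈ J, say that g *depends on* h if g ≤ h∨x and $g\not\le h_*\vee x$ for some x. A semidistributive lattice whose dependency relation has no cycle is congruence uniform [FJN, Chapter II].

Each a- or z-vertex lies below all its in-neighbours. It is therefore join-prime, and depends on nothing.

The b-vertices are pairwise incomparable, since $a_{k'+1}\notin N^+(b_{j,k})$ for k′ < k. So for a b-vertex g, the element $g_*$ is a join of a- and z-vertices. Suppose g depends on a b-vertex h, with witness x. Join-primality gives $g_*\le h_*\vee x$. Hence $h_*\vee x\le\kappa(g)$, and so h ≰ κ(g), that is, h → g.

Since G is acyclic, the dependency relation has no cycle.

**The core label sets.** An independent set D ⊆ P consists of a set $\{a_i:i\in A\}$ and points $b_{j,r(j)}$. Here r is a weakly increasing partial map whose values are right ends of blocks of A. So D ↦ F = cl D is a bijection from these sets onto the flats. We show that Ψ(D) = F.

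First we note that

$$b_{j,k}\in T^+(D)\quad\Longrightarrow\quad j\in\operatorname{dom}r\ \text{ and }\ k\le r(j). \tag{4}$$

Indeed, $z_{j,m}\in N^+(D)$ forces j ∈ dom r. Then $b_{j,k}\in N^+(D)$ and the monotonicity of r force k ≤ r(j).

*Proof that F ⊆ Ψ(D).* For k < m we have $N^+(b_{j,k})\subseteq N^+(\{b_{j,k+1},a_{k+1}\})$. Hence F ⊆ T⁺(D). Also F ⊆ N⁻(D), since each $b_{j,k}\in F\setminus D$ has an arrow to $a_{k+1}\in D$.

Let $b_{j,k}\in F$. Any other in-neighbour of it in T⁺(D) is some $b_{j',k'}$ with j′ ≤ j. By (4), k < k′ ≤ r(j′) ≤ r(j). These indices all lie in one block, so $b_{j',k'}\in F\subseteq N^-(D)$. Now (2) gives $b_{j,k}\in\Psi(D)$.

*Proof that Ψ(D) ⊆ F.* By (3), Ψ(D) contains no z-vertex, and no $a_i$ outside D.

Let $b_{j,k}\in T^+(D)\setminus F$, and let l be the right end of the block of k. By (4), l < r(j). We have $a_{l+1}\notin D$ and $z_{j,l}\in N^+(D)$. Therefore $b_{j',l}\in D$ for some j′. It follows that

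$$N^+(b_{j,l})\subseteq N^+(\{b_{j,r(j)},\,b_{j',l},\,b_{j,k}\})\subseteq N^+(D).$$

The b-vertices in $N^+(b_{j,l})$ are out-neighbours of $b_{j,r(j)}$ other than itself, so they are not in D. Thus $b_{j,l}\in T^+(D)\setminus N^-(D)$. Since $b_{j,l}\to b_{j,k}$, formula (2) gives $b_{j,k}\notin\Psi(D)$.

So the core label sets contained in P are exactly the flats, and P itself is one of them. They form a principal order ideal of CLO(L) isomorphic to Shuf(m,n). ∎

## 7. Proof of Theorem C

Boolean lattices and Proposition 8 give the realizations in cases 1–3.

Suppose now that the kappa order of L is isomorphic to Shuf(m,n). By (3), Lemma 2 applies with Φ(x) = K(D(x)). The cases mn = 0 and m = n = 1 follow as in Section 4, and (1,2) reduces to (2,1). Assume m,n ≥ 1.

In the Galois graph, free pairs are non-adjacent and skew pairs are adjacent.

Consider a triangle {s,v,t} with middle v > t. The points s and t are non-adjacent. We have v → t, and t ↛ v since $t\le v_*$. So s → v by (3). Also v ↛ s: otherwise v would not lie below the lower cover of s∨t labelled s, which would force v ≥ s.

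Thus the triangle induces exactly the path s → v → t. Since v ∈ K({s,t}),

$$N^\pm(v)\subseteq N^\pm(\{s,t\}). \tag{5}$$

**Lemma 9.** *In a bowtie, the two middles are distinct and neither is a side. Up to exchanging the two triangles, the arrows among the centre and the tips are exactly u′ → c, c → v′ and u′ → v′.*

*Proof.* The bowtie has three minimal points. They include no middle and omit at least one tip. If neither tip were a middle, there would be at least four non-middles, so both middles would equal c. Then {u,u′,v} and {u,v,v′} would be distinct canonical sets with the same closure, contrary to Lemma 2.

So we may assume that v′ is a middle. Since u′ is not adjacent to v, (5) gives

$$u'\to v'\ \Rightarrow\ u'\to c,\qquad v'\to u'\ \Rightarrow\ c\to u'.$$

Hence u′ is adjacent to c, so u is not a middle. Moreover, exactly one arrow joins u′ and v′.

Suppose it is u′ → v′; the other case follows by reversing all arrows in the argument. Exactly one arrow joins c and v′. If u′ is a middle, then (5) gives c → v′. If c is a middle, then v′ → c would give v′ → u′ by (5), so again c → v′. ∎

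**Rows.** Let m ≥ 2, and fix a row $b_0,\dots,b_m$. By Lemma 9, no $a_i$ is a middle, and consecutive triangles have distinct middles. So there is k such that the i-th triangle has middle $b_{i-1}$ for i ≤ k and middle $b_i$ for i > k.

Lemma 9 also shows that the path $b_0,\dots,b_m$ is consistently oriented. Suppose $b_i\to b_{i-1}$ for all i. If $b_p\to b_q$ with q ≥ p+2, then (5) gives $b_p\to b_{q-1}$ when q > k, and $b_{p+1}\to b_q$ when p < k. At least one of these cases applies. By induction on q−p, no such arrow exists.

So the row and the $a_i$ induce G(m,k). For n = 1, this orientation can be arranged by reflection, which settles that case.

**Bounding n.** The point $b_{j,i-1}$ is a side of a bowtie containing Δ(j,i) if j < n. The same holds for $b_{j,i}$ if j > 1. So for 1 < j < n, the middle of Δ(j,i) is $a_i$. By Lemma 9, n ≤ 3, and n = 3 forces m = 1.

**The case n = 2, m ≥ 2.** Write $b_i$ and $d_i$ for the two rows. The middles of Δ(1,i) and Δ(2,i) must be $b_i$ and $d_{i-1}$. After reflecting, $d_{i-1}\to a_i\to b_i$ for some i. Together with the $a_i$, the rows then induce G(m,0) and G(m,m).

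By Lemma 9, $b_1\not\to d_0$. So $b_2\not\to d_0$ by (5). The pair $\{b_2,d_0\}$ is skew, and therefore $d_0\to b_2$.

A vertex z that factors this arrow lies in $N^+(d_0)\cap N^-(b_2)\subseteq\{d_0,b_2,\dots,b_m\}$. But

$$d_2\in N^-(d_0)\setminus N^-(b_2),\qquad b_0\in N^+(b_p)\setminus N^+(d_0)\quad\text{for all }p.$$

So no such z exists, and this case is impossible.

**The case (m,n) = (1,3).** Use the notation of Proposition 6. The middles must be $q_1$, $a$ and $p_3$. After reflecting, $p_2\to a\to q_2$. Lemma 9 then determines the whole graph:

$$G_{\rm ex}:\quad p_2,p_3\to a,\qquad a\to q_1,q_2,\qquad p_2\to q_1,\qquad p_3\to q_1,q_2,\qquad q_1\to p_1,\qquad q_3\to p_3.$$

It remains to check that $L(G_{\rm ex})$ is a realization. The graph is acyclic. The only arrows that neither leave a source nor enter a sink are $p_3\to a$, $a\to q_1$ and $p_3\to q_1$. All three factor with z = a. So $L(G_{\rm ex})$ is semidistributive.

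Let D be independent. By (3), $K(D)\setminus D\subseteq\{a,q_1,p_3\}$. Comparing neighbourhoods gives:

- a ∈ K(D) if and only if a ∈ D or $\{p_2,q_2\}\subseteq D$;
- $q_1\in K(D)\setminus D$ if and only if $p_1\in D$ and a ∈ K(D);
- $p_3\in K(D)\setminus D$ if and only if $q_3\in D$ and a ∈ K(D).

The independent sets with a ∉ K(D) are exactly the twenty flats avoiding a, and they satisfy K(D) = D. The other independent sets are {a} ∪ E and $\{p_2,q_2\}\cup E$, with $E\subseteq\{p_1,q_3\}$. Their sets K(D) are the eight flats containing a. So the kappa order is Shuf(1,3). ∎
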